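# Minimal Entropy for Scaling Symmetry Restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary conditions break the scaling symmetry of conformal quantum mechanics (CQM), and it has been proposed that mixing them restores it at a cost in entropy. We determine this cost. No density matrix is exactly scale invariant, and the von Neumann entropy obeys $S(\rho)\ge h(\rho)-\log(\pi\|[G,\rho]\|_1)$, where $G$ generates dilatations and $h$ depends only on scale-invariant observables. A log-uniform average over scales attains this bound up to an explicit error that vanishes with the commutator. For the inverse-square potential we obtain the least entropy in closed form, show that the optimal average is asymptotically unique, and treat any number of particles.

## I. Introduction

In conformal quantum mechanics (CQM), the Hamiltonian $H$, the dilatation generator $G$ and the special conformal generator $K$ close into the Lie algebra $so(2,1)$ [1]. The standard example is the inverse-square potential, which arises for polar molecules, in Calogero models and near black hole horizons (see the references in [2]).

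For a range of couplings, $H$ has a circle of self-adjoint extensions. Dilatations carry one extension into another, so a generic choice of boundary condition breaks the scaling symmetry [3,4].

Balachandran and Queiroz [5] suggested curing such anomalies with mixed states. Cavalcante, Diles, Gupta and Queiroz [2] applied this idea to scaling. They averaged over the extensions and, by a counting argument, assigned to the average a renormalized entropy $\pi\sqrt{2c/3}$ for $c$ particles.

In this paper we find how much entropy the restoration requires, by minimizing over all density matrices. Exact restoration turns out to be impossible. We therefore allow a defect $\|[G,\rho]\|_1\le\epsilon$, and ask that scale-invariant observables keep their values. For a bound state of the potential $(\nu^2-\frac14)/r^2$ with $0<\nu<1$, we prove that for every $\epsilon>0$ the least entropy is

$$
S_{\min}(\epsilon)=\log\frac{4\nu\sin\pi\nu}{\pi\epsilon}+\frac{\mathrm{Cl}_2(2\pi\nu)}{\pi\nu}+R,\qquad 0\le R\le\sigma_\nu\epsilon. \tag{1}
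$$

Here $\mathrm{Cl}_2(x)=-\int_0^x\log|2\sin(y/2)|\,dy$ is the Clausen function, and $\sigma_\nu$ is given in (6). The main step is the sharp inequality (11), valid for any generator with absolutely continuous spectrum. It also settles the critical and supercritical couplings, identical particles, and the $U(c)$ boundary conditions left open in [2].

The closest work since [2] concerns asymmetry. For compact groups, the entropy gained under averaging is the relative entropy of asymmetry [6], or entanglement asymmetry [7]. The trace norm of the commutator was proposed as an asymmetry measure in [8]. Recent papers bound the $U(1)$ asymmetry by the quantum Fisher information $F$ [9,10]. Since $F\ge\|[G,\rho]\|_1^2$, such bounds do not control the entropy in terms of $\epsilon$.

Entropic uncertainty relations [11–13] run in the opposite direction to (11). We use the method of Frank and Lieb [11] for the matching upper bound. The leading entropy of a uniform average can also be read off from Szegő's theorem [14], but that theorem says nothing about optimality. Our operator bound (9) is in the spirit of Kato's work on commutators [15], and its constant $\pi$ is the one in Voiculescu's formula for the trace-class quasicentral modulus [16]. We have not found the entropy inequality or the minimum (1) in the literature.

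Section II describes the model. Section III introduces nearly invariant mixed states and proves the operator bound. Section IV computes the least entropy and then treats general averages and many particles. Section V contains some closing remarks.

## II. The inverse-square potential: a Model for CQM

On $L^2(\mathbb R_+,dr)$ we consider

$$
H=-\partial_r^2+\frac{\nu^2-1/4}{r^2},\qquad G=-\frac i2(r\partial_r+\partial_r r),\qquad U_t=e^{-itG},
$$

so that $(U_t\phi)(r)=e^{-t/2}\phi(e^{-t}r)$. The operator $H$ has a circle of self-adjoint extensions when $\nu^2<1$. There are three cases [4].

1. For $0<\nu<1$, the boundary condition is $\phi\sim r^{1/2-\nu}+g\,r^{1/2+\nu}$, with $g\in\mathbb R\cup\{\infty\}$. Dilatations send $g$ to $e^{-2\nu t}g$. Each $g<0$ has one bound state.
2. For $\nu=0$, one extension is invariant, and each of the others has one bound state.
3. For imaginary $\nu$, dilatations rotate the circle, and each extension has a geometric tower of bound states.

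In every case, the bound states of all the extensions form a single orbit,

$$
\psi_t=U_t\psi,\qquad \psi(r)=\Big(\frac{2\sin\pi\nu}{\pi\nu}\Big)^{1/2}\sqrt r\,K_\nu(r), \tag{2}
$$

where $\psi_t$ has energy $-e^{-2t}$. Formulas at $\nu=0$ are understood as limits.

The Mellin transform $\hat\phi(s)=(2\pi)^{-1/2}\int_0^\infty r^{-1/2-is}\phi(r)\,dr$ is unitary and turns $G$ into multiplication by $s\in\mathbb R$. From

$$
\int_0^\infty r^{z-1}K_\nu(r)\,dr=2^{z-2}\,\Gamma\Big(\frac{z+\nu}2\Big)\Gamma\Big(\frac{z-\nu}2\Big)
$$

and the reflection formula, we find that all the $\psi_t$ have the same distribution of $G$,

$$
p_\nu(s)=|\hat\psi(s)|^2=\frac{\sin\pi\nu}{2\nu\,(\cosh\pi s+\cos\pi\nu)}. \tag{3}
$$

Its Fourier transform is $\sinh\nu t/(\nu\sinh t)$, so its variance is $(1-\nu^2)/3$.

We write $h(p)=-\int p\log p$ for the differential entropy of a density. To evaluate $h_\nu=h(p_\nu)$, substitute $e^{\pi s}=\sin(\pi\nu v)/\sin(\pi\nu(1-v))$ with $0<v<1$. Then

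$$
p_\nu\,ds=dv,\qquad p_\nu=\frac{\sin(\pi\nu v)\,\sin(\pi\nu(1-v))}{\nu\sin\pi\nu}. \tag{4}
$$

Hence, for all $\nu^2<1$,

$$
h_\nu=\log\frac{\sin\pi\nu}{\pi^2\nu}+2-2\int_0^1\log\frac{\sin\pi\nu v}{\pi\nu v}\,dv. \tag{5}
$$

For $0<\nu<1$ this equals $\log(4\nu\sin\pi\nu)+\mathrm{Cl}_2(2\pi\nu)/(\pi\nu)$.

Multiplication by an $s$-dependent phase is a unitary that commutes with $G$, so we may take $\hat\psi=\sqrt{p_\nu}$. The operator $X=i\partial_s$ satisfies $U_t^\dagger XU_t=X+t$ and measures the logarithm of the scale. In the state $\psi$ it has a bounded density $\varphi$ of mean zero. By (4), $\partial_s\log p_\nu=\pi\sin(\pi\nu(1-2v))/\sin\pi\nu$, so the variance of $\varphi$ is

$$
\sigma_\nu^2=\int(\partial_s\sqrt{p_\nu})^2\,ds=\frac{\pi^2}{8\sin^2\pi\nu}\Big(1-\frac{\sin2\pi\nu}{2\pi\nu}\Big). \tag{6}
$$

## III. Nearly Invariant Mixed States for CQM

To include several particles and channels, we now work on $L^2(\mathbb R,ds;\mathcal K)$, where $\mathcal K$ is any separable Hilbert space and $G$ is multiplication by $s$. Every self-adjoint operator with purely absolutely continuous spectrum is a restriction of such a $G$. We write $A_t=U_tAU_t^\dagger$, and $\mathrm{tr}$ for the trace on $\mathcal K$.

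A trace-class operator $A=\sum a_n|f_n\rangle\langle g_n|$ has fibres $A(s)=\sum a_n|f_n(s)\rangle\langle g_n(s)|$. The bounded operators commuting with $G$ are the multiplications by operator functions $B(s)$, and

$$
\mathrm{Tr}\,AB=\int\mathrm{tr}\,A(s)B(s)\,ds,\qquad \int\|A(s)\|_1\,ds\le\|A\|_1 .
$$

The fibres of a density matrix $\rho$ thus encode exactly its scale-invariant observables. With $p(s)=\mathrm{tr}\,\rho(s)$ and $S(\rho)=-\mathrm{Tr}\,\rho\log\rho$, we define

$$
h(\rho)=-\int\mathrm{tr}\,\rho(s)\log\rho(s)\,ds=h(p)+\int p(s)\,S\big(\rho(s)/p(s)\big)\,ds. \tag{7}
$$

Whenever $h(\rho)$ appears we assume $\int p|\log p|<\infty$, so that $h(\rho)\in(-\infty,\infty]$. For a pure state, $h(\rho)=h(p)$.

The *defect* of $\rho$ is

$$
\epsilon(\rho)=\|\dot\rho\|_1=\|[G,\rho]\|_1,
$$

where $\dot\rho$ is the trace-norm derivative of $\rho_t$ at $t=0$. If there is no such derivative we put $\epsilon(\rho)=\infty$. The defect is the greatest rate at which dilatations can change the expectation value of an observable of norm one.

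For a given state $\rho^0$, the least entropy of restoration is

$$
S_{\min}(\epsilon)=\inf\{S(\rho):\ \epsilon(\rho)\le\epsilon,\ \ \rho(s)=\rho^0(s)\text{ for a.e. }s\}. \tag{8}
$$

The second condition says that restoration leaves the invariant observables alone. Without it, an unrelated pure state with narrow $p$ would do. The condition holds for every average

$$
\omega[\mu]=\int\rho^0_t\,d\mu(t)
$$

over a probability measure $\mu$. For $\rho^0=|\psi\rangle\langle\psi|$, these averages are the mixtures over boundary conditions of the kind proposed in [2]. Each member of such a mixture is stationary under its own Hamiltonian.

We now show that a state of finite defect is dominated by an invariant operator. Write $\rho=\sum\lambda_n|\phi_n\rangle\langle\phi_n|$ with $\lambda_n>0$ and orthonormal $\phi_n$. For any vector $\phi$, the function $\langle\phi,\rho_t\phi\rangle$ tends to zero as $t\to\pm\infty$, by the Riemann–Lebesgue lemma and dominated convergence. It rises from zero to $\langle\phi,\rho\phi\rangle$ and falls back, so

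$$
2\langle\phi,\rho\phi\rangle\le\int|\langle\phi,\dot\rho_t\phi\rangle|\,dt\le\int\langle\phi,|\dot\rho|_t\,\phi\rangle\,dt.
$$

For each eigenvector $f$ of $|\dot\rho|$, Plancherel's theorem gives

$$
\int|\langle\phi,U_tf\rangle|^2dt=2\pi\int|\langle\phi(s),f(s)\rangle|^2ds,
$$

with both sides allowed to be infinite. Summing over these eigenvectors, we obtain

$$
\langle\phi,\rho\phi\rangle\le\pi\int\langle\phi(s),|\dot\rho|(s)\,\phi(s)\rangle\,ds. \tag{9}
$$

In particular $\epsilon(\rho)>0$. **No density matrix is scale invariant**, whichever vectors are chosen from the domains and however they are weighted. The exact identity $[G,\omega]=0$ asserted in [2] can therefore hold only as a limit of vanishing defect.

## IV. Entropy Computation

We begin with an elementary fact. Suppose that $\rho\le aT$ as quadratic forms, where $T\ge0$ is self-adjoint, and that $S(\rho)<\infty$. Then

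$$
\lambda_n\langle\phi_n,T^{-1}\phi_n\rangle\le a,\qquad -\mathrm{Tr}\,\rho\log T\le S(\rho)+\log a. \tag{10}
$$

To see this, test the hypothesis on $(T+\eta)^{-1}\phi_n$ with $\eta>0$. With $m=\langle\phi_n,(T+\eta)^{-1}\phi_n\rangle$, it gives $\lambda_nm^2\le am$, and $\eta\to0$ yields the first inequality. Jensen's inequality then gives $\langle\phi_n,-\log T\,\phi_n\rangle\le\log(a/\lambda_n)$, which we multiply by $\lambda_n$ and sum. The sum is well defined, because the positive part of $-\log T$ contributes at most $\sum\lambda_n\log(1+a/\lambda_n)<\infty$.

Now let $\rho$ have finite entropy and finite defect, and put $q(s)=|\dot\rho|(s)/\epsilon(\rho)$. Then $\int\mathrm{tr}\,q=1$, and (9) reads $\rho\le\pi\epsilon(\rho)\,q(G)$, where $q(G)$ is multiplication by $q(s)$. By (10),

$$
-\int\mathrm{tr}\,\rho(s)\log q(s)\,ds\le S(\rho)+\log\pi\epsilon(\rho).
$$

Klein's inequality, $\mathrm{tr}\,A(\log A-\log B)\ge\mathrm{tr}(A-B)$, applied in each fibre, shows that the left side is at least $h(\rho)$. Thus **every density matrix of finite defect satisfies**

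$$
\boxed{\,S(\rho)\ \ge\ h(\rho)-\log\big(\pi\|[G,\rho]\|_1\big).\,} \tag{11}
$$

We next show that (11) is nearly attained. Assume that $h(\rho^0)$ is finite and that $X$ has finite variance $\sigma^2$ in $\rho^0$. After a dilatation, its mean is zero. Take

$$
\omega=\frac1L\int_0^L\rho^0_t\,dt,\qquad L=\frac2\epsilon. \tag{12}
$$

Since $\dot\omega=(\rho^0_L-\rho^0)/L$, its defect is at most $\epsilon$.

Following [11], we combine the Gibbs variational principle with the Golden–Thompson inequality. For self-adjoint $V$ and $W$ bounded below, they give

$$
S(\omega)\le\mathrm{Tr}\,\omega(V+W)+\log\mathrm{Tr}\,e^{-V/2}e^{-W}e^{-V/2}.
$$

Choose $e^{-V}=m(X)$ and $e^{-W}=b(G)$, where $m(x)$ is scalar and $b(s)$ is operator valued, both bounded and strictly positive. The last trace then equals $\frac1{2\pi}\int m\,dx\int\mathrm{tr}\,b\,ds$.

Let $b=\min(\rho^0(s),n)+b_0(s)/n$, with a fixed bounded, strictly positive $b_0$ such that $\int\mathrm{tr}\,b_0=1$. Then $\int\mathrm{tr}\,b\le1+1/n$. Operator monotonicity of the logarithm bounds $\mathrm{Tr}\,\omega W$ by $-\int\mathrm{tr}\,\rho^0(s)\log\min(\rho^0(s),n)\,ds$, which decreases to $h(\rho^0)$ as $n\to\infty$. Therefore

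$$
S(\omega)\le h(\rho^0)-\log2\pi-\mathrm{Tr}\,\omega\log m(X)+\log\int m. \tag{13}
$$

Let $d(x)$ be the distance from $x$ to $[0,L]$, and take $m=e^{-2d/\sigma}$, so that $\int m=L+\sigma$. We have $\int_0^Ld(t+y)\,dt\le y^2/2$ for every real $y$, and hence $\mathrm{Tr}\,\omega\,d(X)\le\sigma^2/2L$. The last two terms of (13) thus add up to at most $\log L+2\sigma/L$. Together with (11), this proves that for every $\epsilon>0$

$$
\boxed{\,0\ \le\ S_{\min}(\epsilon)-\big[h(\rho^0)-\log\pi\epsilon\big]\ \le\ \sigma\epsilon.\,} \tag{14}
$$

The constant $\pi$ in (11) is therefore optimal. No mixed state allowed in (8), whether or not it is an average, improves on (12) by more than $\sigma\epsilon$.

For the bound state (2), we insert (5) and (6). This gives (1), together with its counterpart for zero and imaginary $\nu$. For example,

$$
S_{\min}=2-\log(\pi^2\epsilon)+O(\epsilon)\quad(\nu=0),\qquad S_{\min}=\log\frac2{\pi\epsilon}+O(\epsilon)\quad(\nu=\tfrac12).
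$$

The same argument bounds the number of boundary conditions needed. Let $\mathcal K=\mathbb C$ and let $\rho$ have rank $N$. Summing the first inequality of (10) gives $\int p/q\le\pi N\epsilon(\rho)$, and the Cauchy–Schwarz inequality gives

$$
N\ \ge\ \frac{\big(\int\sqrt p\,ds\big)^2}{\pi\,\epsilon(\rho)}.
$$

For $N=1$ this is Carlson's inequality [17].

### A. General Averages

We now compute the entropy of an arbitrary mixture $\omega=\omega[\mu]$ of the bound states (2). Its defect is finite, because $\psi$ lies in the domain of $G$. Let $\epsilon\ge\epsilon(\omega)$, and let $w=\mu*\varphi$ be the density of $X$ in $\omega$. We claim that, for every $\mu$,

$$
h(w)+h_\nu-\log2\pi-\sqrt{8\sigma_\nu\epsilon}\ \le\ S(\omega)\ \le\ h(w)+h_\nu-\log2\pi. \tag{15}
$$

The right inequality is the uncertainty relation of Frank and Lieb [11], which holds for any state with bounded densities of $X$ and $G$. The left one says that every nearly invariant average nearly saturates that relation. To prove it, we may assume $S(\omega)<\infty$.

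First consider the smoothed state

$$
\omega[w]=\int\varphi(t)\,\omega_t\,dt=2\pi\sqrt{p_\nu}(G)\,w(X)\,\sqrt{p_\nu}(G).
$$

The Kato–Seiler–Simon inequality [18, Theorem 4.1] states that $\|f(X)g(G)\|_k^k\le\frac1{2\pi}\|f\|_k^k\|g\|_k^k$ for Schatten exponents $k\ge2$. With $k=2\alpha$ it gives

$$
\mathrm{Tr}\,\omega[w]^\alpha\le(2\pi)^{\alpha-1}\int w^\alpha\int p_\nu^\alpha .
$$

We take logarithms, divide by $1-\alpha$ and let $\alpha\downarrow1$. The Rényi entropies increase to their limits, so

$$
S(\omega[w])\ge h(w)+h_\nu-\log2\pi. \tag{16}
$$

Next we show that the smoothing adds little entropy. For $\lambda>0$, put

$$
T=\omega+\int e^{-\lambda|u|}\,|\dot\omega|_u\,du,\qquad \mathrm{Tr}\,T\le1+2\epsilon/\lambda.
$$

Since $\omega_t-\omega=\int_0^t\dot\omega_u\,du$, we have $\omega_t\le e^{\lambda|t|}T$. By (10), $-\mathrm{Tr}\,\omega_t\log T\le S(\omega)+\lambda|t|$. Averaging against $\varphi$ and using Klein's inequality,

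$$
S(\omega[w])\le-\mathrm{Tr}\,\omega[w]\log T+\mathrm{Tr}\,T-1\le S(\omega)+\lambda\sigma_\nu+2\epsilon/\lambda.
$$

The choice $\lambda=\sqrt{2\epsilon/\sigma_\nu}$, combined with (16), proves (15).

**Uniqueness of the optimal average.** Suppose that $S(\omega)\le h_\nu-\log\pi\epsilon+\delta$, and put $\delta'=\delta+\sqrt{8\sigma_\nu\epsilon}$. We show that there is an interval $I$ of length $L=2/\epsilon$ such that

$$
\big\|\omega-\omega[\mathbf 1_I/L]\big\|_1\le8\delta'+\sigma_\nu\epsilon. \tag{17}
$$

This is trivial for $\delta'\ge1/4$, so let $\delta'<1/4$. For bounded $f$ we have

$$
\mathrm{Tr}\,\dot\omega f(X)=-\int w'f, \tag{18}
$$

and so $\int|w'|\le\epsilon$. The function $u=Lw$ therefore has total variation at most $2$ and maximum $M\le1$. By (15), $h(w)\le\log L+\delta'$. Since $1-u\le-\log u$, it follows that

$$
\int u(1-u)\le\delta'L,\qquad M\ge\frac1L\int u^2\ge1-\delta'.
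$$

Let $n(y)$ be the number of intervals making up $\{u>y\}$. The coarea formula gives $\int_0^Mn(y)\,dy\le1$. As $n\ge1$ on $(0,M)$, the levels with $n(y)=1$ have measure at least $2M-1\ge1/2$. Moreover,

$$
\int_0^1\|u-\mathbf 1_{\{u>y\}}\|_1\,dy=2\int u(1-u)\le2\delta'L.
$$

Hence some level set is a single interval whose indicator lies within $4\delta'L$ of $u$ in $L^1$. Adjusting its length to $L$ costs at most another $4\delta'L$, so $\|w-\mathbf 1_I/L\|_1\le8\delta'$. Finally $\|\omega-\omega[w]\|_1\le\epsilon\int|t|\varphi(t)\,dt\le\sigma_\nu\epsilon$, and (17) follows.

The optimal weight is thus uniform in the logarithm of the binding energy. For $0<\nu<1$ it is $dg/|g|$ on a long interval, rather than the Haar measure on the circle of extensions used in [2].

**Fisher information.** Formula (15) also solves the problem when the defect is measured by the quantum Fisher information

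$$
F(\rho)=\sup_B\frac{(\mathrm{Tr}\,\dot\rho B)^2}{\mathrm{Tr}\,\rho B^2},
$$

where $B$ is bounded and Hermitian. Suppose $F(\omega)\le F$. The choice $B=\mathrm{sign}\,\dot\omega$ gives $\epsilon(\omega)\le\sqrt F$. The choice $B=f(X)$ and (18) give $J:=\int w'^2/w\le F$. Stam's inequality [19], $h(w)\ge\frac12\log(2\pi e/J)$, now turns (15) into

$$
S(\omega)\ge h_\nu+\frac12\log\frac e{2\pi F}-\sqrt{8\sigma_\nu}\,F^{1/4}. \tag{19}
$$

Conversely, let $\mu$ be Gaussian with variance $1/F$. Then $\dot\omega=-\int\mu'(t)\,|\psi_t\rangle\langle\psi_t|\,dt$, and the Cauchy–Schwarz inequality gives $F(\omega)\le\int\mu'^2/\mu=F$. The density $w$ has variance $1/F+\sigma_\nu^2$, so (15) yields

$$
S(\omega)\le h_\nu+\frac12\log\frac e{2\pi F}+\frac12\log(1+\sigma_\nu^2F).
$$

The constant in (19) is therefore sharp among averages.

### B. Many Particles

We first take $c$ distinguishable particles, each with its own boundary condition, and restore each dilatation $G_j$ separately. Let $\rho$ be any state in which $(G_1,\dots,G_c)$ has joint density $\prod_jp_\nu(s_j)$. This includes all mixtures of the states $\psi_{t_1}\otimes\dots\otimes\psi_{t_c}$, however the boundary conditions are correlated. If $\|[G_j,\rho]\|_1\le\epsilon_j$, then

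$$
S(\rho)\ge\sum_{j=1}^c\big(h_\nu-\log\pi\epsilon_j\big). \tag{20}
$$

The proof is by induction on $c$. Apply (11) to $G_1$, with $\mathcal K$ the space of the other particles. By (7),

$$
S(\rho)\ge h_\nu-\log\pi\epsilon_1+\int p_\nu(s)\,S(\tilde\rho(s))\,ds,\qquad \tilde\rho(s)=\rho(s)/p_\nu(s).
$$

For almost every $s$, $\tilde\rho(s)$ is a state of the same type for $c-1$ particles. Taking fibres commutes with the other dilatations and contracts the trace norm. For $j\ge2$, the identity $\rho_t-\rho=\int_0^t\dot\rho_u\,du$ for $G_j$ therefore passes to almost every fibre, and

$$
\int p_\nu(s)\,\|[G_j,\tilde\rho(s)]\|_1\,ds\le\epsilon_j .
$$

The induction hypothesis and concavity of the logarithm give (20). A product of the states (12) attains it to within $\sigma_\nu\sum_j\epsilon_j$. The cost is thus linear in $c$, and correlations cannot lower the bound.

Next we restore only the common dilatation $G=\sum_jG_j$. In the variables $s=\sum_js_j$ and $s_j-s/c$, it has the form assumed in Section III, and permutations act only on $\mathcal K$. The Hamiltonian played no part in the proof of (14), so (14) holds for bosons and fermions with any interaction.

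As an example take $\psi^{\otimes c}$, for which $X=\frac1c\sum_jX_j$ has variance $\sigma_\nu^2/c$. Then

$$
S_{\min}(\epsilon)=h(p_\nu^{*c})-\log\pi\epsilon+R,\qquad 0\le R\le\sigma_\nu\epsilon/\sqrt c.
$$

By Barron's entropic central limit theorem [20], the entropy of a normalized sum of independent copies of a variable with finite variance and finite entropy tends to the Gaussian value. Hence, at fixed $\epsilon$,

$$
S_{\min}(\epsilon)=\frac12\log\frac{2e\,c\,(1-\nu^2)}{3\pi\epsilon^2}+o(1),\qquad c\to\infty. \tag{21}
$$

Finally, consider the $U(c)$ family of extensions of $H\otimes1$ on $L^2(\mathbb R_+)\otimes\mathbb C^c$, which can convert one species into another. Every bound state of every such extension has the form $\psi_t\otimes v$. Any mixture of them has fibres $p_\nu(s)\tau$, where $\tau$ is the mean of $|v\rangle\langle v|$. Applying (14) to $|\psi\rangle\langle\psi|\otimes\tau$, which has the same fibres, gives

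$$
S_{\min}(\epsilon)=h_\nu+S(\tau)-\log\pi\epsilon+R,\qquad 0\le R\le\sigma_\nu\epsilon. \tag{22}
$$

The larger family of boundary conditions therefore adds between $0$ and $\log c$.

None of (20)–(22) grows like $\sqrt c$. The regularized one-particle state of [2] is a mixture of $N$ pure states, so its von Neumann entropy is at most $\log N$ and vanishes in the limit after division by $\sqrt N$. The Cardy-like value obtained there comes from an additional factor counting integer partitions, and is not the von Neumann entropy of that state.

## V. Conclusion

Mixing restores the scaling symmetry of CQM to any accuracy, though never exactly. The least entropy is $h-\log\pi\epsilon$, up to an error of at most $\sigma\epsilon$. It is reached by averaging boundary conditions uniformly in the logarithm of the scale, and its finite part is the explicit function (5) of the coupling.

The method also applies to a generator $Q$ with integer spectrum. If a bar denotes the $U(1)$ average, integration by parts gives

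$$
\rho-\bar\rho=\int_0^{2\pi}\Big(\frac t{2\pi}-\frac12\Big)\dot\rho_t\,dt\le\pi\,\overline{|\dot\rho|}.
$$

For states of finite entropy, (10) and Klein's inequality then bound the entanglement asymmetry by $S(\bar\rho)-S(\rho)\le\log(1+\pi\|[Q,\rho]\|_1)$.

Two questions remain open. One is the exact first-order behaviour of the remainder in (14). The other is the optimal constant in (19) when all mixed states with the given fibres are allowed, rather than averages alone.
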